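# Uphill diffusion in the microscopic Darken model and the logarithmic resistance of a weld

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the cellular automaton proposed by Colangeli, De Masi and Presutti as a model of the Darken experiment. Particles with exclusion move on $L$ sites between two reservoirs and feel a force localized at a central weld. Uphill diffusion was proved for the mesoscopic equation of this model and seen numerically for the particles. We prove it for the invariant measure of the particle system, with the exact threshold and an error bound uniform in the range of the force. Our main result concerns the next order, where the mesoscopic theory fails. For every fixed force, away from equilibrium, the stationary current is $\mathcal J/(L+\kappa\log L+O((\log L)^{3/4}))$, with explicit constants $\mathcal J$ and $\kappa$. A weld of finite width therefore has a resistance which diverges with the size of the specimen. The cause is a correlation of order $\log L/L$ at the weld, which we also determine.

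## 1. Introduction

Diffusion is called uphill when mass moves towards regions of higher density. Darken [7] observed this for carbon in a welded specimen with silicon on one side of the weld. Colangeli, De Masi and Presutti [6] modelled the experiment by a lattice gas with a force of range $\gamma^{-1}$ around the weld. Their Theorem 1 solves the stationary mesoscopic equation on an interval of length $\ell=\gamma L$ and finds the limits of the current and the profile as $\ell\to\infty$. The link between that equation and the particles rests on an assumption of propagation of chaos and on simulations.

Uphill currents have since been derived in particle or spin models with an exactly solvable structure. De Masi, Merola and Presutti [8] proved the Darken effect for a quadratic Ginzburg–Landau dynamics. Cirillo and Colangeli [5] treated zero range processes, and Floreani et al. [9] treated switching particles by duality. The automaton of [6] has no known invariant measure, and the force couples its correlation functions of all orders.

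The closest work to ours is by Bodineau, Derrida and Lebowitz [3], on symmetric exclusion on a ring driven by one biased bond. They describe the density jump at that bond and compute the pair correlation by a non-rigorous macroscopic argument. Their formula (3.37) contains a term which diverges at the bond.

We analyze the invariant measure of the automaton without any smallness assumption on the force or on the difference between the reservoirs. We first show that the limits found in [6] hold for the particles whenever $\gamma\to0$ and $\gamma L\to\infty$, in any order. We then find the leading correction at fixed force. Our formula for the correlations is a rigorous microscopic counterpart of the singularity in [3]. We know of no earlier statement of the logarithmic correction to the current.

The proofs use relative entropy with respect to a product measure, as in Yau [12] and Jara and Menezes [11], and a dyadic conditioning as in Gonçalves and Jara [10]. The parallel updating is handled by adapting the proof of the detectability lemma in [1]. The central position of the weld, which is that of [6], is used in an essential way. Uphill diffusion caused by a phase transition, the other subject of [6] (see also [2]), is not considered.

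Section 2 defines the model and Section 3 states the results. Appendix A contains an entropy estimate, Appendix B controls linear observables, and Appendix C computes the logarithmic term.

## 2. The microscopic model

We use the automaton of [6, Sections 2 and 3], with the origin at the weld. Let $L=2n$ and $\Lambda=\{-n+1,\dots,n\}$. The variable $\eta(x,\pm1)\in\{0,1\}$ is the occupation of site $x$ with velocity $\pm1$, and $\eta(x)=\eta(x,1)+\eta(x,-1)$. Fix $\rho_\pm\in(0,1)$ and biases $\epsilon_x\in(-\frac12,\frac12)$. A time step has three parts, and all random choices are independent.

1. *Flip.* A particle which is alone at $x$ takes velocity $\pm1$ with probability $\frac12\pm\epsilon_x$.
2. *Advection.* Each particle moves by its velocity. Those leaving $\Lambda$ are removed.
3. *Reservoirs.* The state $(-n+1,1)$ is filled with probability $\rho_-$, and $(n,-1)$ with probability $\rho_+$.

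We assume
$$\epsilon_x=0\ \text{ for } |x|>R-5,\qquad 5\le R\le L/4 . \tag{2.1}$$
The margin of five sites is only a convenience. The empty configuration can be reached from every other one, so the invariant measure $\langle\cdot\rangle$ is unique. We put $u_x=\frac12\langle\eta(x)\rangle$ and call $j$ the mean net number of particles which cross a bond to the right in one step.

## 3. The Darken effect

The force defines a potential, with total step $v$ and total variation $\|V\|$:
$$V_y=\sum_{x\le y}\log\frac{1+2\epsilon_x}{1-2\epsilon_x},\qquad v=V_R,\qquad \|V\|=\sum_x|V_x-V_{x-1}| .$$
Let $q(\vartheta)=(1+e^{-\vartheta})^{-1}$ and $\chi(u)=u(1-u)$. Let $\theta$ be the unique solution of
$$q(\theta)+q(\theta+v)=\rho_-+\rho_+ . \tag{3.1}$$
Put $q_y=q(\theta+V_y)$, $q_-=q(\theta)$, $q_+=q(\theta+v)$, $\chi_y=\chi(q_y)$ and $\chi_\pm=\chi(q_\pm)$. Finally set
$$\Delta=q_+-q_-,\qquad \mathcal J=\rho_--\rho_++\Delta,\qquad U(x)=\frac{q_{x-1}+q_x}2-\frac{\mathcal Jx}L . \tag{3.2}$$

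**Theorem 1.** *Under (2.1),*
$$\operatorname{sign}j=\operatorname{sign}\mathcal J, \tag{3.3}$$
$$|Lj-\mathcal J|+\max_{x\in\Lambda}|u_x-U(x)|\le C\,(R/L)^{1/4}, \tag{3.4}$$
*where $C$ depends only on $\rho_\pm$ and on an upper bound for $\|V\|$.*

The main result is the following.

**Theorem 2.** *Fix $\rho_\pm$ and a finitely supported bias $\epsilon$. As $L\to\infty$ along the even integers,*
$$j=\frac{\mathcal J}{L}-\kappa\,\mathcal J\,\frac{\log L}{L^2}+O\Big(\frac{(\log L)^{3/4}}{L^2}\Big),\qquad \kappa=\frac{8\,\Delta^2\chi_-\chi_+}{\pi(\chi_-+\chi_+)^3}. \tag{3.5}$$
*For fixed sites $x\ne x'$ of equal parity,*
$$\operatorname{Cov}(\eta(x),\eta(x'))=\frac{4\mathcal J\Delta}{\pi}\,\frac{(\chi_{x-1}+\chi_x)(\chi_{x'-1}+\chi_{x'})}{(\chi_-+\chi_+)^2}\,\frac{\log L}L+O\Big(\frac{(\log L)^{3/4}}{L}\Big). \tag{3.6}$$
*Moreover,*
$$\max_{x\in\Lambda}|u_x-U(x)|=O(\log L/L). \tag{3.7}$$

The constant $\kappa$ depends on the force only through $v$, and it is positive whenever $v\neq0$. In the uphill regime $\rho_-\le\rho_+$, $\mathcal J>0$, we have $\Delta>0$, so the covariances (3.6) are positive. Sites of opposite parity are independent. We do not claim that the exponents $1/4$ and $3/4$ are optimal.

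### 3.1 Comparison with the mesoscopic theory

The silicon force of [6] is $\epsilon_x=\frac12\beta\lambda\gamma^2(\gamma^{-1}-|x|)_+$. For fixed $\beta\lambda$ and small $\gamma$ we have $\|V\|=v=2\beta\lambda+O(\gamma^2)$, and we can take $R=\gamma^{-1}+5$. Let $m_\pm=2\rho_\pm-1$ with $m_-=-m_+$. Then $\theta=-v/2$ and
$$\mathcal J=\tanh(v/4)-m_+,\qquad \kappa=\frac4\pi\sinh^2(v/4).$$
By (3.3) the current is positive exactly when $m_+<\tanh(v/4)$. This threshold does not depend on $L$, and it converges to the value $\tanh(\beta\lambda/2)$ given in [6].

For $m_\pm=0$, put $A(r)=\operatorname{sign}(r)\tanh\{\frac{\beta\lambda}2[1-(1-|r|)_+^2]\}$. Then (3.4) gives
$$Lj=A(1)+O(\gamma+\ell^{-1/4}),\qquad \langle\eta(x)\rangle-1=A(\gamma x)-2A(1)\frac xL+O(\gamma+\ell^{-1/4}).$$
These contain the three limits of [6, Theorem 1], now for the particle system.

At the next order the two descriptions differ. The estimates in [6, Appendix A] give a relative correction $O(1/\ell)$, that is, a bounded resistance of the weld. By (3.5), for every fixed $\gamma$ the true resistance is asymptotic to $\frac4\pi\sinh^2(v/4)\log L$.

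### 3.2 The origin of the logarithm

This subsection is an informal guide to the proof. Near the weld the system looks like an equilibrium state whose chemical potential fluctuates around $\theta$ with a small variance $b$. The weld conserves mass, so it hardly affects observables which are even in $x$. Their variance can then be computed from the heat equation.

The noise at distance $x$ enters with weight about $1/(\pi x^2)$. Its strength, summed over $x$ and $-x$, has a corner proportional to $\mathcal J\Delta|x|/L$. Summing over $x$ gives $b$ of order $\log L/L$. Since $q_+$ is a nonlinear function of $q_-$, these fluctuations change the mean jump at the weld, and hence the current.

## Appendix A. The entropy estimate

In Appendices A and B, constants depend only on $\rho_\pm$ and on a bound for $\|V\|$.

**Reduction to a chain of gates.** Particles with $x+t$ even never meet those with $x+t$ odd. The automaton thus consists of two independent copies of the following chain.

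On each bond $(y,y+1)$, $|y|\le n$, put a variable $\xi(y)\in\{0,1\}$, which records whether a particle of the given class crosses that bond. Write $\eta(x)=\xi(x-1)+\xi(x)$ and $S_x=\mathbf 1\{\eta(x)=1\}$. For $x\in\Lambda$, the gate $K_x$ acts only when $S_x=1$. It then puts the particle on bond $x$ with probability $\frac12+\epsilon_x$, and on bond $x-1$ otherwise. The gates $K_{-n}$ and $K_{n+1}$ resample $\xi(-n)$ and $\xi(n)$ with parameters $\rho_-$ and $\rho_+$. The chain alternates the product $K^0$ of the even gates and the product $K^1$ of the odd gates. Upper indices are read modulo 2.

Let $\mu^i$ be the stationary law just after $K^i$, and let $\mu=\mu^0$. Since $K^i$ preserves the sums $\eta(x)$ with $x\equiv i$, these sums have the same joint law under $\mu^0$, $\mu^1$ and $\langle\cdot\rangle$. The product measures $\nu_\vartheta$ with densities $q(\vartheta+V_y)$ are reversible for every $K_x$, $x\in\Lambda$.

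Put $s_x=\mu(S_x)$, $u_{-n}=\rho_-$ and $u_{n+1}=\rho_+$. Then
$$j=\mu^x(\xi(x))-\mu^{x+1}(\xi(x))=u_x-u_{x+1}+\epsilon_xs_x+\epsilon_{x+1}s_{x+1},\qquad |x|\le n. \tag{A.1}$$
Hence $|j|\le C/L$, and $u$ is affine with slope $-j$ on each side of the weld.

**Reference measures.** Let $j_0=\mathcal J/(2(n-R))$ and
$$\bar u_x=\rho_--j_0(x+n)\quad(x\le-R),\qquad \bar u_x=\rho_++j_0(n+1-x)\quad(x\ge R+1).$$
By (3.1), $\bar u_{-R}=q_-$ and $\bar u_{R+1}=q_+$. With $\zeta=(j-j_0)(n-R)$, (A.1) gives
$$u_{-R}=q_--\zeta,\qquad u_{R+1}=q_++\zeta . \tag{A.2}$$

Set $\theta_x=\theta$ for $-R\le x\le R+1$, and define $\theta_x$ by $q(\theta_x+V_x)=\bar u_x$ elsewhere. Let $\nu^i$ be the product measure with density $q(\theta_x+V_y)$ on bond $y$, where $x\in\{y,y+1\}$ and $x\equiv i$. Then $K^i$ is the $\nu^i$-conditional expectation given the sums $\eta(x)$, $x\equiv i$.

Write $\nu=\nu^0$ and $\bar\rho_y=\nu(\xi(y))$. These densities are bounded away from 0 and 1, and their logits have bounded total variation. On the bonds $|y|\le R$, $\nu$ coincides with $\nu_\theta$.

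**Proof of (3.3).** This is the usual entropy production argument. Let $H$ denote relative entropy. As $K^i$ is a conditional expectation, $H(\mu^{i-1}|\mu^i)=H(\mu^{i-1}|\nu^i)-H(\mu^i|\nu^i)$. Adding the two identities and using (A.1),
$$H(\mu^0|\mu^1)+H(\mu^1|\mu^0)=(\mu^0-\mu^1)\big(\log(\nu^0/\nu^1)\big)=j\,(\theta_{-n}-\theta_{n+1}).$$
The last factor has the sign of $\mathcal J$, so $j\mathcal J\ge0$. If $\mathcal J=0$, then $\nu_\theta$ is invariant and $j=0$.

If $j=0$, then $\mu^0=\mu^1$, and this measure is invariant under each gate. Starting from the empty configuration, create a particle on bond $-n$, move it to bond $n$ and remove it. This multiplies the probability by $e^{\theta_{-n}-\theta_{n+1}}$, which must equal 1. Hence $\mathcal J=0$. ∎

Let $\sigma_{y,z}$ exchange $\xi(y)$ and $\xi(z)$, and let $\sigma_x=\sigma_{x-1,x}$. With $f=d\mu/d\nu$, define
$$\mathcal E_{y,z}=\nu\big[(\sigma_{y,z}\sqrt f-\sqrt f)^2\big],\qquad \mathcal E_x=\mathcal E_{x-1,x},\qquad \delta^2=L^{-2}+\sum_{x\in\Lambda}\mathcal E_x .$$
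Let $I=\{x\in\Lambda: x<-R\text{ or }x>R+1\}$, $w_x=\chi(\bar u_x)^{-2}$ and
$$\Sigma=\sum_{x\in I}w_x\,\big(s_x-2\chi(u_x)\big).$$

**Lemma 3.** *We have $\delta^2\le C\big(L^{-2}+|\zeta|L^{-1}+\max(\Sigma,0)L^{-2}\big)$. In particular $\delta^2\le C/L$.*

**Proof.** *Step 1: the entropy loss.* Let $\pi^i=\nu^{i-1}K^i$ and $D_i=H(\mu^{i-1}|\nu^{i-1})-H(\mu^i|\pi^i)\ge0$. The density $d\pi^i/d\nu^i$ is a product of factors $\psi_x$, one for each gate $x\equiv i$. An unbiased gate symmetrizes its input, so
$$\psi_{-R}=1+\frac{j_0}{2\chi_-}(\eta(-R)-2q_-),\qquad \psi_{R+1}=1-\frac{j_0}{2\chi_+}(\eta(R+1)-2q_+),$$
$$\psi_x=1-j_0^2w_x(\xi(x-1)-\bar u_x)(\xi(x)-\bar u_x),\qquad x\in I .$$
All other factors equal 1, because at those gates the input chemical potential equals $\theta_x$ or the bond is resampled. We have
$$\mu^x[(\xi(x-1)-\bar u_x)(\xi(x)-\bar u_x)]=\chi(u_x)-\tfrac12s_x+(u_x-\bar u_x)^2 .$$
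Using $\log\psi\le\psi-1$ and (A.2), we get
$$D_0+D_1=\sum_x\mu^x(\log\psi_x)\le-j_0\zeta(\chi_-^{-1}+\chi_+^{-1})+\tfrac12j_0^2\,\Sigma . \tag{A.3}$$

*Step 2: from $D_0$ to $\delta$.* The density $g=d\mu^1/d\nu^1$ depends only on the odd sums. For even $z$, let $Q_z$ be the $\nu^1$-conditional expectation which forgets the bonds of gate $z$, keeping only $\eta(z)$ if $z\in\Lambda$. Let $g_z$ be the result of applying to $g$ all $Q_{z'}$ with $z'\le z$. The last of these functions is $h=d\mu^0/d\pi^0$. Therefore
$$D_0=\sum_zd_z,\qquad d_z=\nu^1\big(g_{z-2}\log(g_{z-2}/g_z)\big)\ge\nu^1\big[(\sqrt{g_{z-2}}-\sqrt{g_z})^2\big].$$

Fix an odd $x\in\Lambda$. The exchange $\sigma_x$ commutes with $Q_z$ for $z\ne x\pm1$, so $g_{x-3}$ is invariant under $\sigma_x$. Since $\sigma_x$ changes weights by a bounded factor,
$$\nu^1\big[(\sigma_x\sqrt{g_{x+1}}-\sqrt{g_{x+1}})^2\big]\le C(d_{x-1}+d_{x+1}).$$
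The function $(\sqrt s-\sqrt t)^2$ is jointly convex, so the same bound holds with $h$ in place of $g_{x+1}$.

The integrand now depends only on the even sums and on $\xi(x-1),\xi(x)$. The even sums have the same law under $\nu^1$ and $\pi^0$, and the conditional laws of these two variables are comparable. So the bound also holds under $\pi^0$.

Finally, $f=h\Psi$ with $\Psi=\prod_{z\text{ even}}\psi_z$. Since $\pi^0(h)=1$,
$$\mathcal E_x\le C(d_{x-1}+d_{x+1})+C\,\|\sigma_x\Psi/\Psi-1\|_\infty^2 .$$
The last norm is $O(L^{-2})$, except at a bounded number of sites where it is $O(L^{-1})$. For even $x$, $\mathcal E_x=0$. Thus $\delta^2\le C(D_0+L^{-2})$, and (A.3) concludes the proof. ∎

Put $\omega_y=(\xi(y)-\bar\rho_y)/\chi(\bar\rho_y)$ and
$$G_{y,z}=\omega_z-\omega_y+(\bar\rho_z-\bar\rho_y)\,\omega_y\omega_z=\frac{\xi(z)(1-\xi(y))}{\bar\rho_z(1-\bar\rho_y)}-\frac{\xi(y)(1-\xi(z))}{\bar\rho_y(1-\bar\rho_z)} .$$

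**Lemma 4.** *For $y\ne z$ we have $\mathcal E_{y,z}\le C|y-z|\delta^2$. For every function $F$,*
$$|\mu(FG_{y,z})|\le C\,\mathcal E_{y,z}^{1/2}\|F\|_{L^2(\mu)}+C\|\sigma_{y,z}F-F\|_\infty .$$

**Proof.** Write $\sigma_{y,z}$ as a product of $2|y-z|-1$ adjacent exchanges. The logits of $\bar\rho$ have bounded variation, so all intermediate configurations have comparable $\nu$-weights. Cauchy–Schwarz gives the first claim.

For the second, replacing $F$ by $\frac12(F+\sigma_{y,z}F)$ costs at most the last term. The function $\nu(\xi)G_{y,z}(\xi)$ is antisymmetric under $\sigma_{y,z}$. For symmetric $F$ this gives $\mu(FG_{y,z})=\frac12\nu[(f-\sigma_{y,z}f)FG_{y,z}]$. Factor the difference into the difference and the sum of the square roots, and apply Cauchy–Schwarz. ∎

## Appendix B. Linear observables

Let $\phi$ be supported on the sites of $\Lambda$ of one parity, and extend it by zero. For $x\in\Lambda$ put
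$$P\phi(x)=\tfrac12(\phi(x+1)+\phi(x-1)),\qquad \nabla\phi(x)=\tfrac12(\phi(x+1)-\phi(x-1)),$$
and let $\phi_\tau=P^\tau\phi$. Define
$$X(\phi)=\sum_x\phi(x)\eta(x),\qquad W(\phi)=2\sum_x\epsilon_x\nabla\phi(x)S_x .$$

Consider the layer of gates of parity opposite to that of $\phi$. After this layer, apart from the reservoir terms,
$$X(\phi)=X(P\phi)+\sum_x\nabla\phi(x)\,(\xi(x)-\xi(x-1)).$$
Given the past, the differences $\xi(x)-\xi(x-1)$ are independent, with mean $2\epsilon_xS_x$ and variance $(1-4\epsilon_x^2)S_x$. The reservoir terms are independent Bernoulli variables multiplied by $\phi(-n+1)$ and $\phi(n)$. By stationarity and iteration,
$$\begin{aligned}\operatorname{Var}X(\phi)={}&\operatorname{Var}X(\phi_t)+\sum_{\tau<t}\Big[2\operatorname{Cov}(X(\phi_{\tau+1}),W(\phi_\tau))+\operatorname{Var}W(\phi_\tau)\Big]\\&+\sum_{\tau<t}\Big[\sum_x(1-4\epsilon_x^2)s_x(\nabla\phi_\tau(x))^2+\chi(\rho_-)\phi_\tau(-n+1)^2+\chi(\rho_+)\phi_\tau(n)^2\Big].\end{aligned} \tag{B.1}$$

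Let $p_t$ be the kernel of the simple random walk on $\mathbb Z$, and put $\Gamma_x^t=\sum_{\tau<t}(\nabla p_\tau(x))^2$. We use $\nabla p_\tau(x)=-x\,p_{\tau+1}(x)/(\tau+1)$ and the Gaussian upper bound for $p_\tau$. They give
$$\sum_x\Gamma^t_x=1-\|p_t\|_2^2,\qquad\|p_t\|_2^2\le\frac C{\sqrt{1+t}},\qquad\Gamma_x^t\le\frac C{1+x^2}. \tag{B.2}$$
The local central limit theorem gives $\sum_{x>0}x^3p_\tau(x)^2=\tau/(2\pi)+O(\sqrt\tau)$. Hence
$$\sum_{x>0}x\,\Gamma_x^t=\frac{\log t}{2\pi}+O(1). \tag{B.3}$$

Write $N_r=\sum_{|y|\le r}\xi(y)$.

**Lemma 5.** *If $\phi(x)=\phi(-x)$ and $\phi$ is supported in $|x|<n$, then*
$$\|X(\phi)-\mu(X(\phi))\|_{L^6(\mu)}\le C\sqrt R\,\|\phi\|_2 .$$
*Moreover, $\|N_r-\nu(N_r)\|_{L^6(\mu)}\le C\sqrt{Rr}$ for $R\le r<n$.*

**Proof.** Iterate the one-step decomposition into the infinite past. Then $X(\phi)$ is the sum of a constant, a martingale, and the terms $W(\phi_\tau)$ evaluated at earlier times. We have
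$$\|\phi\|_2^2=\|P\phi\|_2^2+\|\nabla\phi\|_2^2+\tfrac12\big(\phi(-n+1)^2+\phi(n)^2\big).$$
So the squared bounds on the martingale increments sum to at most $C\|\phi\|_2^2$. By the Azuma–Hoeffding inequality, the martingale has $L^6$ norm at most $C\|\phi\|_2$.

Since $\sum_x|\epsilon_x|\le C$, it remains to bound $\sum_\tau|\nabla\phi_\tau(z)|$ for $|z|\le R$. The eigenfunctions of $P$ are $\sin\alpha(x+n)$, with $\alpha=\pi l/(L+1)$ and $1\le l\le L$. Put $\hat\phi(\alpha)=\sum_x\phi(x)\cos\alpha x$. As $\phi$ is even,
$$\nabla\phi_\tau(z)=\frac2{L+1}\sum_\alpha(\cos\alpha)^\tau\sin\alpha\,\sin(\alpha n)\cos(\alpha(z+n))\,\hat\phi(\alpha).$$
Because $(2n+1)\alpha\in\pi\mathbb Z$,
$$2\sin(\alpha n)\cos(\alpha(z+n))=\pm\sin(\alpha(z-1))-\sin(\alpha z).$$
This has modulus at most $C\min(1,R\sin\alpha)$. Also $\sum_\tau|\cos\alpha|^\tau\le2/\sin^2\alpha$. Cauchy–Schwarz and Parseval's identity now give
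$$\sum_\tau|\nabla\phi_\tau(z)|\le\frac CL\sum_\alpha\min\Big(R,\frac1{\sin\alpha}\Big)|\hat\phi(\alpha)|\le C\sqrt R\,\|\phi\|_2 .$$

For the last claim, $N_r=X(\phi)+O(1)$, where $\phi$ is the indicator of the even sites in $[-r,r]$. For $x>R$, both $u_x+u_{-x}$ and $\bar u_x+\bar u_{-x}$ equal $\rho_-+\rho_++O(1/L)$. Hence $\mu(N_r)-\nu(N_r)=O(R)$. ∎

**Proof of (3.4).** We may assume that $\varepsilon=(R/L)^{1/4}$ is small. Let $r=\lfloor\sqrt{RL}\rfloor$, and let $Y_\pm$ be the average of $\xi(y)$ over $R<\pm y\le r$. Norms are taken in $L^2(\mu)$. By Lemma 5,
$$\|Y_++Y_--q_+-q_-\|\le C\varepsilon .$$

Let $\bar G$ be the average of $G_{y,z}$ over $y$ in the left block and $z$ in the right block. Lemmas 3 and 4 with $F=\bar G$ give $\|\bar G\|^2\le C\sqrt{r/L}\,\|\bar G\|+C/r$. So $\|\bar G\|\le C\varepsilon$. Up to $O(r/L)$, $\bar G$ equals
$$\Phi(Y_-,Y_+)=\frac{Y_+(1-Y_-)}{q_+(1-q_-)}-\frac{Y_-(1-Y_+)}{q_-(1-q_+)} .$$
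This function vanishes at $(q_-,q_+)$. On $[0,1]^2$ it satisfies $\partial_{Y_+}\Phi\ge1$ and $\partial_{Y_-}\Phi\le-1$. Separating the cases where the two deviations have equal or opposite signs,
$$|Y_+-q_+|+|Y_--q_-|\le|\Phi|+|Y_++Y_--q_+-q_-| .$$
Thus $\|Y_\pm-q_\pm\|\le C\varepsilon$.

Now let $|y|\le R$. The average of $G_{y,z}$ over the right block is $-\omega_y+O(|Y_+-q_+|+r/L)$. By Lemma 4 its mean is $O(\sqrt{r/L})$. Hence $\mu(\xi(y))=q_y+O(\varepsilon)$. By (A.2), $\zeta=O(\varepsilon)$, which bounds $Lj-\mathcal J$. Outside the weld, $u-U$ is affine and is $O(\varepsilon)$ at both ends of each side. ∎

**Lemma 6.** *We have $\Sigma\le C(\log L)^{3/2}$.*

**Proof.** For $x\in I$, let $d(x)$ be the distance from $x$ to $\mathbb Z\setminus I$, and put $t_x=\lfloor d(x)^2/(40\log L)\rfloor$. A walk started at $x$ leaves $I$ by time $t_x$ with probability at most $2L^{-20}$.

Apply (B.1) with $\phi=\mathbf 1_{\{x\}}$ and $t=t_x$. The terms containing $W$, and the error in replacing $\phi_\tau$ by $p_\tau(\cdot-x)$, are $O(L^{-10})$. Dropping nonnegative terms,
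$$4\chi(u_x)-s_x=\operatorname{Var}\eta(x)\ge\sum_{z\in I}\Gamma^{t_x}_{z-x}\,s_z-CL^{-10}. \tag{B.4}$$

If $|x-z|\le d(z)/2$, then $t_x\ge\lfloor d(z)^2/(160\log L)\rfloor$ and $|w_x-w_z|\le C|x-z|/L$. Keeping only these $x$ and using (B.2),
$$\sum_{x\in I}w_x\Gamma^{t_x}_{z-x}\ge w_z-\frac{C\sqrt{\log L}}{d(z)}-\frac{C\log L}L .$$
Multiply (B.4) by $w_x$ and sum over $x\in I$. Since $0\le s_z\le1$ and $\sum_z1/d(z)\le C\log L$, we get $2\Sigma\le C(\log L)^{3/2}$. ∎

## Appendix C. The expansion at the weld

From now on the bias and $R$ are fixed, and constants may depend on them. Recall that $L^{-1}\le\delta\le CL^{-1/2}$. For a local function $F$ write $\tilde F(\vartheta)=\nu_\vartheta(F)$ and $F'=\tilde F'(\theta)$.

We use the following theorem of Caputo [4, Section 3]. Let $\lambda$ be a product of $N$ Bernoulli measures with parameters in $[c,1-c]$, conditioned on the number of particles. Then
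$$\operatorname{Var}_\lambda g\le\frac{C(c)}N\sum_{y<z}\lambda\big[(\sigma_{y,z}g-g)^2\big]. \tag{C.1}$$

**Lemma 7.** *There are numbers $a,b$, depending on $L$, with $|a|+|b|\le C\sqrt\delta$ and the following property. Put*
$$\mathcal Tg=g(\theta)+ag'(\theta)+\tfrac b2\,g''(\theta).$$
*If $F$ depends only on the bonds $|y|\le R$, then $|\mu(F)-\mathcal T\tilde F|\le C\|F\|_\infty\delta$.*

**Proof.** Suppose first that $\tilde F$ vanishes at $\theta$ to order $k\in\{1,3\}$. For $r=R,2R,4R,\dots$ with $r<n$, put
$$g_r=\nu(F\mid N_r),\qquad Z_r=(N_r-\nu(N_r))/\sqrt r .$$

*Step 1: equivalence of ensembles.* We claim that
$$|g_r|\le Cr^{-k/2}(1+|Z_r|)^k,\qquad \nu(Z_r^6\mid N_{2r})\le C(1+Z_{2r}^6). \tag{C.2}$$
The first bound is trivial if $r=R$ or $|Z_r|\ge c\sqrt r$. Otherwise, given the value $N$ of $N_r$, tilt $\nu$ by $e^{tN_r}$ so that $N_r$ has mean $N$. Call the tilted measure $\hat\nu$. Then $|t|\le C|Z_r|/\sqrt r$, and $\hat\nu(N_r=N)\ge c/\sqrt r$ by the local limit theorem.

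The entire function $z\mapsto\nu_\theta(Fe^{zN_R})$ vanishes to order $k$ at 0. The characteristic function of $N_r-N_R$ under $\hat\nu$ has modulus at most $e^{-cr\alpha^2}$ for $|\alpha|\le\pi$. By Fourier inversion,
$$|\hat\nu(F\mathbf 1_{N_r=N})|\le C\int_{-\pi}^\pi(|t|+|\alpha|)^ke^{-cr\alpha^2}d\alpha\le Cr^{-1/2}(|t|+r^{-1/2})^k .$$
Tilting does not change the law conditioned on $N_r$, so this proves the first bound.

The second bound is trivial if $|Z_{2r}|\ge c\sqrt r$. Otherwise tilt in the same way on $[-2r,2r]$. By the local limit theorem, the conditioned law restricted to $[-r,r]$ has a bounded density with respect to $\hat\nu$. Also $\hat\nu(Z_r^6)\le C(1+t^6r^3)$. This proves (C.2).

*Step 2: doubling the box.* Let $\mathcal G$ be generated by $N_{2r}$ and by the bonds outside $[-2r,2r]$. Put $\bar f=\nu(f\mid\mathcal G)$ and $h=g_r-g_{2r}$. Since $\nu$ is a product measure, $\nu(h\mid\mathcal G)=0$. Hence
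$$|\mu(h)|=|\nu((f-\bar f)h)|\le\big\|\sqrt f-\sqrt{\bar f}\,\big\|_{L^2(\nu)}\big(\nu(fh^2)^{1/2}+\nu(\bar fh^2)^{1/2}\big).$$
The square of the first factor is at most $2\nu(\operatorname{Var}_\nu(\sqrt f\mid\mathcal G))$. By (C.1) and Lemma 4, this is at most $Cr^2\delta^2$. By (C.2) and Lemma 5, both $\nu(fh^2)$ and $\nu(\bar fh^2)=\mu(\nu(h^2\mid N_{2r}))$ are at most $Cr^{-k}$. Therefore
$$|\mu(g_r-g_{2r})|\le C\delta\,r^{1-k/2}.$$
The same argument gives $|\mu(F-g_R)|\le C\delta$.

Sum these bounds up to a scale $r<n$ of order $1/\delta$, where $|\mu(g_r)|\le Cr^{-k/2}$. We obtain
$$|\mu(F)|\le C\sqrt\delta\quad(k=1),\qquad|\mu(F)|\le C\delta\quad(k=3). \tag{C.3}$$

*Step 3: general $F$.* Let $F_2=\omega_R\omega_{-R}$ and $F_1=\omega_R-\frac12(1-2q_+)F_2$. Then $\tilde F_l(\theta+t)=t^l+O(t^3)$ for $l=1,2$. Put $a=\mu(F_1)$ and $b=\mu(F_2)$. Apply (C.3) with $k=1$ to $F_1$ and $F_2$, and with $k=3$ to
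$$F-\tilde F(\theta)-\tilde F'(\theta)F_1-\tfrac12\tilde F''(\theta)F_2 .$$
The space of functions $F$ is finite dimensional, so the constant is uniform. ∎

Write $\operatorname{Cov}_\vartheta$ for the covariance under $\nu_\vartheta$. Since $a^2+b^2\le C\delta$, Lemma 7 gives, for bounded $F,G$ depending on the bonds $|y|\le R$,
$$\operatorname{Cov}_\mu(F,G)=\mathcal T\operatorname{Cov}_\vartheta(F,G)+b\,F'G'+O(\delta). \tag{C.4}$$

We extend this to distant sites. Put $e(x)=\sqrt{1+|x|}\,\delta+x^2/L^2$.

**Lemma 8.** *Let $|F|\le1$ depend only on the bonds $|y|\le R-4$. For every $x\in\Lambda$,*
$$\operatorname{Cov}_\mu(F,\eta(x))=\mathcal T\operatorname{Cov}_\vartheta(F,\eta(x))+b\,F'\eta(x)'+O(e(x)), \tag{C.5}$$
$$s_x=\mathcal T\tilde S_x-2(1-2q_\pm)\frac{\mathcal Jx}L+O(e(x))\qquad(\pm x\ge0). \tag{C.6}$$

**Proof.** For $-R<x\le R$ this follows from Lemma 7 and (C.4). We treat $x>R$; the other side is analogous. For $R-3\le y_1<\dots<y_m\le x$ and $1\le m\le3$, put
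$$c(y_1,\dots,y_m)=\mu(F\omega_{y_1}\cdots\omega_{y_m}),\qquad c_m=c(R-3,\dots,R-4+m).$$
By Lemma 7, $|c_m|\le C\sqrt\delta$.

Move $y_1$ down to $R-3$ one step at a time, then $y_2$ to $R-2$, and so on. By Lemma 4 and the definition of $G_{y-1,y}$, a step from $y$ to $y-1$ changes $c$ by at most
$$C\mathcal E_y^{1/2}+\frac CL\,|c(\dots,y-1,y,\dots)| ,$$
where the last correlation has $m+1$ indices. We have $\sum_{R-3<y\le x}\mathcal E_y^{1/2}\le\sqrt x\,\delta$. Bounding the last correlation by a constant gives $|c-c_m|\le C(\sqrt x\,\delta+x/L)$ for $m\le3$. Inserting this bound in the same argument gives, for $m\le2$,
$$|c-c_m|\le C\sqrt x\,\delta+\frac{Cx}L\Big(\sqrt\delta+\sqrt x\,\delta+\frac xL\Big)\le Ce(x).$$
Here we used $x\sqrt\delta/L\le\sqrt x\,\delta$.

Now expand $\eta(x)$ and $S_x$ in $\omega_{x-1}$ and $\omega_x$. The two densities involved are $q_+-\mathcal Jx/L+O(1/L)$. So the coefficients differ by $O(x/L)$ from those at site $R-2$, and they multiply correlations of size $O(\sqrt\delta+e(x))$. It follows that
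$$\operatorname{Cov}_\mu(F,\eta(x))=\operatorname{Cov}_\mu(F,\eta(R-2))+O(e(x)),\qquad s_x-\nu(S_x)=s_{R-2}-2\chi_++O(e(x)).$$
Moreover $\nu(S_x)=2\chi_+-2(1-2q_+)\mathcal Jx/L+O(e(x))$. Apply Lemma 7 and (C.4) at site $R-2$. Under $\nu_\vartheta$ the quantities at $x$ and at $R-2$ coincide, and the claims follow. ∎

**Lemma 9.** *We have*
$$b=\frac{4\mathcal J\Delta}{\pi(\chi_-+\chi_+)^2}\,\frac{\log L}L+O\Big(\delta+\frac{(\log L)^{3/4}}L\Big).$$

**Proof.** Apply (B.1) with $\phi=\mathbf 1_{\{0\}}$ and $t=T=\lfloor L^2(\log L)^{-3/2}\rfloor$. A walk from 0 reaches distance $n$ by time $T$ with probability at most $2e^{-c(\log L)^{3/2}}$. Up to $O(L^{-10})$ we may therefore drop the reservoir terms and replace $\phi_\tau$ by $p_\tau$ restricted to $|x|<n$. This gives
$$\begin{aligned}\operatorname{Var}\eta(0)={}&\operatorname{Var}X(p_T)+\sum_{\tau<T}\Big[2\operatorname{Cov}(X(p_{\tau+1}),W(p_\tau))+\operatorname{Var}W(p_\tau)\Big]\\&+\sum_x(1-4\epsilon_x^2)\Gamma_x^Ts_x+O(L^{-10}).\end{aligned} \tag{C.7}$$

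The measure $\nu_\vartheta$ on $\{0,1\}^{\mathbb Z}$ is invariant for the chain without reservoirs. It satisfies the same identity exactly, for every $\vartheta$, with $\tilde S_x$ in place of $s_x$. Apply $\mathcal T$ to that identity and subtract it from (C.7). The sites $|x|\ge n$ again contribute $O(L^{-10})$.

Put $m_\tau=X(p_\tau)'$. Invariance of $\nu_\vartheta$ gives $W(p_\tau)'=m_\tau-m_{\tau+1}$. The terms of the difference are as follows.

* The left side gives $b\,m_0^2+O(\delta)$, by (C.4).
* The term $\operatorname{Var}X(p_T)$ gives $O(\|p_T\|_2^2)=O(T^{-1/2})$. Under $\mu$ this is Lemma 5, and under $\nu_\vartheta$ it follows from independence.
* By (C.4) and (C.5), the sum over $\tau$ gives
$$b\sum_{\tau<T}\big[2m_{\tau+1}(m_\tau-m_{\tau+1})+(m_\tau-m_{\tau+1})^2\big]=b\,(m_0^2-m_T^2),$$
plus an error. Since $\|W(p_\tau)\|_\infty\le C(1+\tau)^{-3/2}$, the error is at most
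$$C\sum_{\tau<T}(1+\tau)^{-3/2}\Big((1+\tau)^{1/4}\delta+\frac{1+\tau}{L^2}\Big)\le C\delta .$$
* By (C.6), (B.2) and the symmetry of $\Gamma^T$, the last sum gives
$$\frac{4\mathcal J\Delta}L\sum_{x>0}x\,\Gamma_x^T+O(\delta).$$

Collecting these terms and using (B.3),
$$b\,m_T^2=\frac{2\mathcal J\Delta}\pi\,\frac{\log T}L+O(\delta+T^{-1/2}).$$
Finally, $m_T=\sum_xp_T(x)(\chi_{x-1}+\chi_x)=\chi_-+\chi_++O(T^{-1/2})$, and $\log T=2\log L+O(\log\log L)$. ∎

**Proof of (3.5).** Apply Lemma 7 to $\eta(R)$ and $\eta(-R+1)$. By (A.2) and $|j|\le C/L$,
$$\pm\zeta=\chi_\pm\Big(a+\frac b2(1-2q_\pm)\Big)+O(\delta).$$
Eliminating $a$ gives
$$\zeta=-\frac{\chi_-\chi_+}{\chi_-+\chi_+}\,\Delta\,b+O(\delta),\qquad|a|\le C(|b|+\delta). \tag{C.8}$$
By Lemma 9, $|\zeta|\le C(\delta+\log L/L)$. Lemmas 3 and 6 then yield
$$\delta^2\le\frac{C\delta}L+\frac{C(\log L)^{3/2}}{L^2},\qquad\text{and hence}\qquad\delta\le\frac{C(\log L)^{3/4}}L . \tag{C.9}$$
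By the definitions of $j_0$ and $\zeta$, $Lj=\mathcal J+2\zeta+O(1/L)$. Substituting (C.8), Lemma 9 and (C.9) proves (3.5). ∎

**Proof of (3.6).** Choose $R$ larger than $|x|+1$ and $|x'|+1$. The sites have equal parity, so $\eta(x)$ and $\eta(x')$ are independent under every $\nu_\vartheta$. Also $\eta(x)'=\chi_{x-1}+\chi_x$. The claim follows from (C.4), Lemma 9 and (C.9). ∎

**Proof of (3.7).** By Lemma 9, (C.8) and (C.9), the numbers $a$, $b$, $\zeta$ and $\delta$ are all $O(\log L/L)$. Lemma 7 gives the bound for $-R<x\le R$. Outside this interval, $u-U$ is affine on each side and is $O(\log L/L)$ at both ends. ∎
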